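\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title[Global heat kernel derivative bounds]{Global bounds on log-derivatives of the heat kernel on arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neel and Sacchelli bounded the logarithmic derivatives of the heat kernel of a possibly incomplete Riemannian manifold with a conservative drift, for small times and on compact sets of pairs of points whose almost minimizing paths stay away from infinity. We prove a bound, for derivatives of every order, that holds at all times and at all pairs of points. It involves only the geometry near one freely chosen path between the points, its constants depend only on the dimension and the order, and its leading constant is optimal. On a complete manifold it gives the classical estimate uniformly in the second variable when the negative part of the Ricci curvature grows at most quadratically, and we show that no faster growth can be allowed. The bound extends to sectorial operators with a potential, but not to arbitrary drifts.
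\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected Riemannian manifold of dimension $n$, without boundary but possibly incomplete. Let $p_t(x,y)$ be the minimal heat kernel of $\Delta=\Delta_{LB}+Z$, where $\Delta_{LB}$ is the Laplace-Beltrami operator and $Z$ is a smooth vector field. For compact $M$ and $Z=0$, the estimate
\begin{equation}\label{Eqn:Classical}
|\nabla_x^N\log p_t(x,y)|\le C_N\Big[\frac{d(x,y)}t+\frac1{\sqrt t}\Big]^N,\qquad 0<t\le1,
\end{equation}
is due to Hsu \cite{Hsu} and Stroock-Turetsky \cite{ST}, following Sheu \cite{Sheu}. On non-compact manifolds with no curvature assumption, it has been known only locally. Chen-Li-Wu \cite{CLW} obtained it for $N=1,2$ on compact subsets of a complete manifold. Neel-Sacchelli \cite[Theorem 1]{NS} proved it for all $N$ and all conservative (that is, gradient) $Z$, on any compact $K\subset M\times M$ with the following property: for some $\eps>0$, the sets $\{z:d(x,z)+d(z,y)<d(x,y)+\eps\}$, for $(x,y)\in K$, are relatively compact. They transplant a neighborhood of the minimizing geodesics into a compact manifold, which gives no control on how $C_N$ depends on $K$.

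Estimates that are uniform in $y$ have required hypotheses on the whole of $M$. If $M$ is complete with $\Ric\ge0$ and $Z=0$, the log-gradient is at most $(1+\delta)d(x,y)/2t+C(n,\delta)/\sqrt t$ for all $t>0$; see Kotschwar \cite{Kot}, and Chabi-Souplet \cite{CS} for a refinement near the diagonal. Zhang \cite{Zhang} treated bounded $C^2$ domains. Recently Baudoin-Yang \cite{BY} obtained the first-order bound on Dirichlet spaces that satisfy a global Li-Yau inequality. The interior estimates of \cite{SZ,CS} need no global hypothesis, but on a ball of radius $r$ they contain a term $r^{-1}\log(\sup u/u)$, which cannot be removed for general solutions $u$ \cite{CS}. For the heat kernel this term is typically of size $d^2(x,y)/rt$. That is harmless on a compact set, but it has the wrong order as $y\to\infty$.

Our aim is an estimate with no restriction on $M$, $t$, $x$ or $y$. To state it, let $r_1(x)\in(0,\infty]$ be the supremum of those $r$ for which the ball $B(x,r)$ has compact closure and
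\[
\Ric\ge -r^{-2},\qquad |Z|\le r^{-1},\qquad |\nabla Z|\le r^{-2}\qquad\text{on }B(x,r).
\]
For $N\ge2$, define $r_N(x)$ by requiring in addition that $|\nabla^j\Rm|\le r^{-2-j}$ and $|\nabla^jZ|\le r^{-1-j}$ on $B(x,r)$ for $0\le j\le N+1$. For a piecewise smooth path $\gamma$, let $|\gamma|$ be its length, and let
\[
k(\gamma)=\int_\gamma\frac{1}{r_1},
\]
the integral being with respect to arc length. If $M$ is a domain in $\bR^n$ and $Z=0$, then every $r_N$ is the distance to the boundary and $k$ is the quasihyperbolic length of Gehring-Palka \cite{GP}. The norm of a tensor is its operator norm as a multilinear form. Finally, $\kappa_N$ is the largest absolute value of the $N$th cumulant of a probability measure on $[-1,1]$, so that $\kappa_1=\kappa_2=1$.

\begin{theorem}\label{THM:Main}
Suppose that $Z$ is conservative, and let $N\ge1$. For all $t>0$, all $x,y\in M$, and every path $\gamma$ from $x$ to $y$,
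\begin{equation}\label{Eqn:Goal}
|\nabla_x^N\log p_t(x,y)|\le\kappa_N\Theta^N\qquad\text{and}\qquad|\nabla_x^Np_t(x,y)|\le\Theta^Np_t(x,y),
\end{equation}
where
\[
\Theta=\frac{|\gamma|}{2t}+C\bigg(\sqrt{\frac{1+k(\gamma)}t}+\frac1{r_N(x)}\bigg)
\]
and $C$ depends only on $n$ and $N$.
\end{theorem}

The inequalities \eqref{Eqn:Goal} do not depend on the smooth volume used to write the kernel. Nothing is assumed about $M$ away from $\gamma$, even though most of the heat may travel by other routes, and no injectivity radius appears. Choosing $\gamma$ gives bounds in terms of the distance.

\begin{corollary}\label{Cor:Main}
Suppose that $Z$ is conservative, and let $N\ge1$.
\begin{enumerate}[(a)]
\item For every compact $K\subset M\times M$ and every $\eps>0$, there is a $C$ such that \eqref{Eqn:Goal} holds for all $t>0$ and $(x,y)\in K$ with
\[
\Theta=(1+\eps)\frac{d(x,y)}{2t}+C\Big(\frac1{\sqrt t}+1\Big).
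\]
\item Suppose that $M$ is complete and that, for some $o\in M$, $c>0$ and $\beta\ge0$,
\[
\Ric\ge-c\,(1+d(o,\cdot))^{2\beta}\qquad\text{and}\qquad|Z|^2+|\nabla Z|\le c\,(1+d(o,\cdot))^{2\beta}.
\]
For every compact $A\subset M$, there is a $C$ such that \eqref{Eqn:Goal} holds for all $t>0$, $x\in A$ and $y\in M$ with
\begin{equation}\label{Eqn:Beta}
\Theta=\frac{d(x,y)}{2t}+C\bigg(\frac{(1+d(x,y))^{(1+\beta)/2}}{\sqrt t}+1\bigg).
\end{equation}
In particular, if $\beta=1$, then \eqref{Eqn:Classical} holds on all of $A\times M$.
\end{enumerate}
\end{corollary}

Part (a) contains the theorem of Neel and Sacchelli, with no condition on $K$ and no restriction on $t$. One might hope that \eqref{Eqn:Classical} holds on $A\times M$ for every complete manifold, so that $k(\gamma)$ could be dropped. This is false, and the growth rates in part (b) are exact.

\begin{theorem}\label{THM:Sharp}
Let $Z=0$.
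\begin{enumerate}[(a)]
\item For each $N$, the supremum of $\limsup_{t\searrow0}(2t/d(x,y))^N|\nabla_x^N\log p_t(x,y)|$, over all compact surfaces and all $x\ne y$, equals $\kappa_N$.
\item Let $0\le\beta\le1$, and let $H:[0,\infty)\to[1,\infty)$ be increasing and unbounded. There is a complete surface with $|\Rm|\le c\,(1+d(o,\cdot))^{2\beta}H(d(o,\cdot))$ on which $|\nabla_x\log p_t(x,y)|$, for $x\in B(o,2)$, is not bounded by any multiple of \eqref{Eqn:Beta}. If $\beta=1$, the failure occurs at times $t\le1$.
\end{enumerate}
\end{theorem}

Theorem \ref{THM:Main} is a case of a result for more general operators. Let $\Delta=\Delta_{LB}+Z+V$ with $V$ a smooth real potential, let $\nu$ be a smooth volume, and let $\Delta^*=\Delta_{LB}+Z^*+V^*$ be the formal adjoint in $L^2(\nu)$. We call $\Delta$ \emph{sectorial of angle} $\omega\in[0,\pi/2)$ if, for every complex-valued $\psi\in C_c^\infty(M)$, the number $\cE(\psi)=-\int\bar\psi\,\Delta\psi\,d\nu$ satisfies
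\begin{equation}\label{Eqn:Sector}
\operatorname{Re}\cE(\psi)\ge0\qquad\text{and}\qquad|\operatorname{Im}\cE(\psi)|\le\tan\omega\,\operatorname{Re}\cE(\psi).
\end{equation}
In this setting the kernel is written with respect to $\nu$, and $\|\cdot\|$ is the norm of $L^2(\nu)$. In the definition of $r_N$, we impose on $Z^*$ the same bounds as on $Z$, and we require $|\nabla^jV|,|\nabla^jV^*|\le r^{-2-j}$ for the same range of $j$.

\begin{theorem}\label{THM:Sector}
Let $\Delta$ be sectorial of angle $\omega$, and let $N\ge1$. There is a $C=C(n,N,\omega)$ such that the following hold for all $t>0$ and $x,y\in M$.
\begin{enumerate}[(a)]
\item If $a,b>0$ and $\tau=t-a-b>0$, then \eqref{Eqn:Goal} holds with
\[
\Theta=\sqrt{\frac S{\tau\cos\omega}}+C\Big(\frac1{\sqrt\tau}+\frac1{r_N(x)}\Big),\qquad\text{where }S=\log\frac{\|p_a(x,\cdot)\|\,\|p_b(\cdot,y)\|}{p_t(x,y)}.
\]
\item If $\gamma$ is a path from $x$ to $y$, then \eqref{Eqn:Goal} holds with
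\[
\Theta=\frac{|\gamma|}{2t\sqrt{\cos\omega}}+C\bigg(\sqrt{\frac{1+k(\gamma)}t}+\frac1{r_N(x)}\bigg).
\]
\end{enumerate}
\end{theorem}

Part (a) is an analogue, for all orders, of Hamilton's gradient estimate \cite{Ham}, and it uses curvature only near $x$. It converts two-sided heat kernel bounds into derivative bounds.

\begin{remark}\label{Rmk:Examples}
Let $\mu$ be the Riemannian volume. If $Z=\nabla\varphi$, $V=0$ and $\nu=e^\varphi\mu$, then $\Delta^*=\Delta$ and $\omega=0$. Thus Theorem \ref{THM:Main} is contained in Theorem \ref{THM:Sector}(b). Subtracting a constant from $V$ changes $r_N$ but not the spatial log-derivatives. After such a shift, the theorem covers every semibounded Schr\"odinger operator, with $\omega=0$. It also covers $Z=\nabla\varphi+Z_0$ with $Z_0$ bounded and $V=0$, which is the sector condition of Bailleul-Norris \cite{BN}, with any $\omega>0$. Exchanging $\Delta$ and $\Delta^*$ gives the corresponding bounds for $y$-derivatives.
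\end{remark}

The idea of the proof is to begin with the time derivative. An entropy computation bounds $\partial_t\log p_t$ with no geometric input at all, and this is where the global information enters. The Li-Yau inequality near $x$ turns it into a gradient bound, a step also used in \cite{CH,BY}. We then show that, under a gradient bound alone, the higher derivatives are approximately the moments of a probability measure on an interval. This yields the optimal constants.

Section \ref{Sect:Background} collects the local estimates we need. Section \ref{Sect:Der} contains the bound on the time derivative and the passage from the gradient to higher derivatives. In Section \ref{Sect:Proofs} we prove Theorem \ref{THM:Sector} and Corollary \ref{Cor:Main}, and in Section \ref{Sect:Sharp} we prove Theorem \ref{THM:Sharp}. Section \ref{Sect:NonSector} shows that Theorem \ref{THM:Main} fails for general drifts.

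\section{Background and Harnack estimates}\label{Sect:Background}

In Sections \ref{Sect:Background}--\ref{Sect:Proofs}, $\Delta$ is sectorial of angle $\omega$. All constants, including those implicit in $O(\cdot)$, depend only on $n$, $N$ and $\omega$.

Exhaust $M$ by smooth, connected, relatively compact domains $D$, taking $D=M$ if $M$ is compact. By \eqref{Eqn:Sector}, the Dirichlet semigroups are contractions of $L^2(\nu)$. Their kernels $p^D$ are positive, increase with $D$, and are therefore bounded in $L^1_{\rm loc}$. They solve the parabolic equation $2\partial_tp^D=(\Delta_x+\Delta_y^*)p^D$, so they converge to the minimal kernel $p$ locally uniformly with all derivatives. The semigroup $P_t$ with kernel $p_t$, and its adjoint $P_t^*$, are again contractions. In particular, $\|p_a(x,\cdot)\|$ is non-increasing in $a$.

By definition, $r_N(z)\ge r_N(x)-d(x,z)$. Hence $r_N$ is either identically infinite or $1$-Lipschitz, and in the latter case
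\begin{equation}\label{Eqn:LogR}
|\log r_1(x)-\log r_1(y)|\le k(\gamma)
\end{equation}
for each path $\gamma$ from $x$ to $y$. By \emph{rescaling to $\rho=1$} we mean dividing lengths by $\rho$ and times by $\rho^2$, and multiplying $\Delta$ by $\rho^2$. This divides $r_N$ by $\rho$.

For a positive solution $u$ of $\partial_tu=\Delta u$, we always write
\[
w=\log u\qquad\text{and}\qquad\cL=\Delta_{LB}+\nabla_{Z+2\nabla w}-\partial_t.
\]
On tensors, $\Delta_{LB}$ means the connection Laplacian. The next two lemmas are versions of the estimates of Li and Yau \cite{LY}. We run their argument because the leading coefficients matter here. Both lemmas apply equally to $\Delta^*$.

\begin{lemma}\label{Lem:LY}
Let $u$ be a positive solution on $(0,\infty)\times M$, and let $q(t,z)=1/r_1(z)+1/\sqrt t$. Then
\begin{equation}\label{Eqn:LY}
|\nabla w|^2\le\partial_tw+Cq|\nabla w|+Cq^2.
\end{equation}
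In particular, $|\nabla w|\le|\partial_tw|^{1/2}+Cq$.
\end{lemma}

\begin{proof}
Fix $(t,z)$, let $\rho=\frac12\min(r_1(z),\sqrt t)$, and rescale to $\rho=1$. For $0<\eps\le1$, put $G=|\nabla w|^2$ and $F=G-(1+\eps)\partial_tw$. We have $\partial_tw=\Delta_{LB}w+G+Zw+V$. Hence $\cL\partial_tw=0$, and Bochner's formula gives, on $B(z,1)$,
\[
\begin{split}
\cL F&=2\sum_{i,j}w_{ij}^2+2\Ric(\nabla w,\nabla w)-2\langle\nabla_{\nabla w}Z+\nabla V,\nabla w\rangle\\
&\ge\frac1n(G-\partial_tw)^2-C(G+1)\ge\frac1{4n}(F+\eps G)^2-C(G+1).
\end{split}
\]
By Laplacian comparison, there is a cutoff $0\le\eta\le1$ on $[t-1,t]\times\overline B(z,1)$ that equals $1$ at $(t,z)$, vanishes near the parabolic boundary, and satisfies $|\nabla\eta|^2\le C\eta$ and $(\Delta_{LB}+Z-\partial_t)\eta\ge-C$. As in \cite{LY}, Calabi's argument handles the cut locus.

At a positive maximum of $\eta F$, we have $\nabla(\eta F)=0$ and $\cL(\eta F)\le0$, so $\eta\cL F\le CF(1+\sqrt{\eta G})$. At that point, $m=\eta(F+\eps G)$ satisfies $\eta F\le m$ and $\eta G\le m/\eps$. Multiplying by $\eta$, we find
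\[
m^2\le C\big(1+m/\eps+m^{3/2}/\sqrt\eps\big),
\]
and hence $m\le C/\eps$. Therefore $F(t,z)\le C/\eps$, which gives $\partial_tw\ge G-\eps G-C/\eps$ at $(t,z)$. Now take $\eps=1/(1+\sqrt{G(t,z)})$.
\end{proof}

\begin{lemma}\label{Lem:Harnack}
Let $u$ be as in Lemma \ref{Lem:LY}, let $\gamma$ be a path from $z$ to $z'$, and let $x$ be any point of $\gamma$. For $0<s<t$,
\[
\log\frac{u(s,z)}{u(t,z')}\le\frac{|\gamma|^2}{4(t-s)}+C\Big(k(\gamma)+\frac{|\gamma|}{\sqrt t}+\log\frac ts+\frac{t-s}{r_1(x)^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $v_0=|\gamma|/(t-s)$. Traveling along $\gamma$ at speed $v=v_0+1/r_1$ takes time at most $t-s$, and we spend the remaining time at rest at $x$. This defines a curve $z_\sigma$, for $s\le\sigma\le t$. By \eqref{Eqn:LY},
\[
-\frac d{d\sigma}w(\sigma,z_\sigma)\le\frac{(|\dot z_\sigma|+Cq)^2}4+Cq^2.
\]
At rest, the right-hand side is at most $C(r_1(x)^{-2}+1/\sigma)$. In motion, since $r_1^{-2}\le v/r_1$, it is at most
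\[
\frac{v_0v}4+C\Big(\frac v{r_1}+\frac{v_0}{\sqrt\sigma}+\frac1\sigma\Big).
\]
Now integrate, noting that $v\,d\sigma$ is arc length and that $\int_s^tv_0\sigma^{-1/2}d\sigma\le2|\gamma|/\sqrt t$.
\end{proof}

In the symmetric case, $\|p_a(z,\cdot)\|^2=p_{2a}(z,z)$. The following substitute holds in general. It also shows that all of these norms are finite.

\begin{lemma}\label{Lem:Diag}
If $0<a\le r_1(z)^2/4$, then $\|p_a(z,\cdot)\|^2+\|p_a(\cdot,z)\|^2\le Cp_a(z,z)$.
\end{lemma}

\begin{proof}
Let $B=B(z,\sqrt a)$. We have $r_1\ge\sqrt a$ on $B$, so Lemma \ref{Lem:Harnack} gives $p_a(z,\cdot)\le Cp_{2a}(z',\cdot)$ for $z'\in B$. Averaging over $z'$, we get $p_a(z,\cdot)\le CP_{2a}^*1_B/\nu(B)$. Hence $\|p_a(z,\cdot)\|^2\le C/\nu(B)$.

If $C_1$ is large, Laplacian comparison shows that $1-(d^2(z,\cdot)+C_1s)/a$ is a weak subsolution of the heat equation on $B$ for $0\le s\le s_1=a/2C_1$. It is at most $1$ initially and non-positive on $\partial B$. The maximum principle gives $P_{s_1}1_B(z)\ge1/2$. By Lemma \ref{Lem:Harnack} for $\Delta^*$, we have $p_{s_1}(z,z')\le Cp_a(z,z)$ for $z'\in B$. So $1/\nu(B)\le Cp_a(z,z)$, which bounds the first norm. For the second, exchange $\Delta$ and $\Delta^*$.
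\end{proof}

\section{Estimating time and space derivatives}\label{Sect:Der}

We start with the time derivative. In the symmetric case, the computation below comes from the theory of the Schr\"odinger problem. There, the entropic cost is a time integral of kinetic energy plus Fisher information, and its derivative in time is given by their difference; see Conforti-Tamanini \cite{CT} and the references therein. To treat the non-symmetric term, we test \eqref{Eqn:Sector} on Madelung's wave function.

\begin{proposition}\label{Prop:Time}
For $x,y\in M$, $a,b>0$ and $t>a+b$,
\begin{equation}\label{Eqn:Time}
(t-a-b)\cos\omega\,|\partial_t\log p_t(x,y)|\le\log\frac{\|p_a(x,\cdot)\|\,\|p_b(\cdot,y)\|}{p_t(x,y)}.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove this for $p^D$ and let $D$ increase to $M$. All integrals below are over $D$ and with respect to $\nu$. Write $\Delta=\diver_\nu\nabla+Z_0+V$. For $b\le s\le t-a$, put
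\[
u=p_s^D(\cdot,y)=Re^\theta,\qquad v=p_{t-s}^D(x,\cdot)=Re^{-\theta}.
\]
By boundary regularity and Hopf's lemma, each of $u$ and $v$ is a boundary defining function times a smooth positive function on $[b,t-a]\times\overline D$. So $R$ and $\theta$ are smooth up to the boundary, and $R$ vanishes there. This justifies the integrations by parts that follow.

Let $P=p_t^D(x,y)=\int uv$, and define
\[
I=\int R^2|\nabla\theta|^2,\qquad J=\int R^2Z_0\theta,\qquad E=\cE(R)=\int\big(|\nabla R|^2-RZ_0R-VR^2\big).
\]
For real $\xi$, we have $\cE(Re^{i\xi\theta})=E+\xi^2I-i\xi J$. Condition \eqref{Eqn:Sector} extends to $H^1_0(D)$. So $E\ge0$, and optimizing over $\xi$ gives $|J|\le2\tan\omega\sqrt{IE}$. For every $s$,
\[
\partial_tP=\int v\Delta u=I-E+J.
\]
Since $(I-E)^2+4IE=(I+E)^2$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{Eqn:Energy}
\cos\omega\,|\partial_tP|\le I+E.
\end{equation}

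Now let $\Phi(s)=\int\theta uv$. We have
\[
\partial_s(uv)=v\Delta u-u\Delta^*v=\diver_\nu\big(R^2(2\nabla\theta+Z_0)\big),\qquad uv\,\partial_s\theta=\tfrac12(v\Delta u+u\Delta^*v).
\]
Therefore $\Phi'=-2I-J+\partial_tP=-(I+E)$. Integrating \eqref{Eqn:Energy} in $s$ gives
\[
(t-a-b)\cos\omega\,|\partial_tP|\le\Phi(b)-\Phi(t-a).
\]
Finally, $2\theta=\log(u/v)$ and $uv/P$ is a probability density. By Jensen's inequality,
\[
\Phi(b)\le\frac P2\log\frac{\|p_b^D(\cdot,y)\|^2}P\qquad\text{and}\qquad-\Phi(t-a)\le\frac P2\log\frac{\|p_a^D(x,\cdot)\|^2}P.
\]
Adding these and dividing by $P$ completes the proof.
\end{proof}

The second result is purely local, and it uses neither \eqref{Eqn:Sector} nor the adjoint.

\begin{proposition}\label{Prop:Space}
Let $0<\rho<r_N(x)$ and $\lambda\ge1/\rho$. Suppose that $u$ is a positive solution near $[t-\rho/\lambda,t]\times\overline B(x,\rho)$ and that $|\nabla\log u|\le\lambda$ on this set. Then, at $(t,x)$,
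\[
|\nabla^N\log u|\le\kappa_N(\lambda+C/\rho)^N\qquad\text{and}\qquad|\nabla^Nu|\le(\lambda+C/\rho)^Nu.
\]
\end{proposition}

\begin{proof}
We may assume that $N\ge2$ and rescale to $\rho=1$. The sectional curvature is then at most $1$ in absolute value, so $\exp_x$ is a local diffeomorphism on the closed unit ball of $T_xM$. Pulling everything back, we may assume that $d^2(x,\cdot)$ is smooth on $\overline B(x,1)$, with Hessian bounded by $C$.

Let $T_l=\nabla^lu/u$. Then
\begin{equation}\label{Eqn:T}
\nabla T_l=T_{l+1}-T_1\otimes T_l,\qquad|\cL T_l|\le C\sum_{j=0}^l|T_j|\qquad(0\le l\le N+1).
\end{equation}
The inequality follows from the identity $u\,\cL T_l=(\Delta_{LB}+\nabla_Z+V-\partial_t)\nabla^lu$ by commuting covariant derivatives.

\emph{Step 1: a rough bound.} We use Bernstein's method, as in Shi's estimates \cite{Shi}. In this step the norms are Hilbert-Schmidt norms. Let $c_l=\frac12+2^{-l}$ and $U_l=[t-c_l/\lambda,t]\times\overline B(x,c_l)$. We claim that $|T_l|\le C\lambda^l$ on $U_l$ for $1\le l\le N+1$.

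For $l=1$, this is the hypothesis. Suppose it holds up to some $l\le N$. Choose a cutoff $0\le\zeta\le1$ that equals $1$ on $U_{l+1}$ and vanishes near the parabolic boundary of $U_l$, with $|\nabla\zeta|\le C$ and $|\cL\zeta^2|\le C\lambda$. By \eqref{Eqn:T}, on $U_l$,
\[
\cL|T_l|^2\ge|T_{l+1}|^2-C\lambda^{2l+2},\qquad\cL\big(\zeta^2|T_{l+1}|^2\big)\ge-C_1\lambda|T_{l+1}|^2-C\lambda^{2l}.
\]
In the second inequality, the cross term has been absorbed using $2\zeta^2|\nabla T_{l+1}|^2$. So $F=\zeta^2|T_{l+1}|^2+(C_1+1)\lambda^2|T_l|^2$ satisfies $\cL F\ge\lambda^2|T_{l+1}|^2-C\lambda^{2l+4}$. At a maximum of $F$ on $U_l$, either $\zeta=0$ or $\cL F\le0$. In both cases $F\le C\lambda^{2l+2}$, which proves the claim.

\emph{Step 2: an approximate moment identity.} We use a martingale interpolation of the kind that underlies Bismut's formula \cite{Bismut}. Fix a unit vector $e\in T_xM$. Let $X$ solve
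\[
dX_s=\sqrt2\sum_ie_i(s)\circ dW_s^i+(Z+2\nabla w)(t-s,X_s)\,ds,\qquad X_0=x,
\]
where $(e_i(s))$ is a parallel orthonormal frame along $X$ with $e_1(0)=e$. Let $h=c/\lambda$, and let $\sigma$ be the minimum of $h$ and the exit time from $B(x,1/2)$. Up to time $\sigma$, the process $d^2(x,X_s)$ has drift at most $C\lambda$ and quadratic variation at most $2s$. We fix $c\le1/2$ so small that the drift contributes at most $1/8$. The exponential martingale inequality then gives
\begin{equation}\label{Eqn:Exit}
\Prob(\sigma<h)\le e^{-\lambda/(256c)}.
\end{equation}

For $s\le\sigma$, define
\[
\alpha_l(s)=\lambda^{-l}T_l(t-s,X_s)\big(e_1(s),\dots,e_1(s)\big),\qquad Y_s=\frac1h\int_0^s\alpha_1(s')\,ds'+\frac{W^1_s}{\sqrt2\,c}.
\]
Then $\alpha_0=1$ and $|\alpha_1|\le1$. By Step 1, $|\alpha_l|\le C$ for $l\le N+1$. Each moment of $\sup_s|Y_s|$ is bounded independently of $\lambda$.

By It\^o's formula and \eqref{Eqn:T}, the drift of $\alpha_l$ is $O(1)$, and the coefficient of $dW^1$ in $d\alpha_l$ is $\sqrt2\lambda(\alpha_{l+1}-\alpha_1\alpha_l)$. Thus $d\langle\alpha_l,Y\rangle=h^{-1}(\alpha_{l+1}-\alpha_1\alpha_l)\,ds$, while $d\langle Y\rangle=O(1)\,ds$. It follows that, for $l+i\le N+1$, the drift of $\alpha_lY^i$ is
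\begin{equation}\label{Eqn:Drift}
\frac ih\,\alpha_{l+1}Y^{i-1}+O\big((1+|Y|)^i\big).
\end{equation}
For $j\in\{0,1\}$ and $j+m\le N+1$, consider
\[
Q_s=\sum_{i=0}^m\binom mi\Big(1-\frac sh\Big)^{m-i}\alpha_{j+m-i}(s)\,Y_s^i.
\]
Since $(m-i)\binom mi=(i+1)\binom m{i+1}$, the derivative of $(1-s/h)^{m-i}$ in the $i$th summand cancels the main term of \eqref{Eqn:Drift} in the next summand. So the drift of $Q$ is $O((1+|Y|)^m)$, and $\E Q_\sigma=Q_0+O(h)$. Now $Q_0=\alpha_{j+m}(0)$, and $Q_\sigma=\alpha_j(\sigma)Y_\sigma^m$ on $\{\sigma=h\}$. On the complement we use \eqref{Eqn:Exit} and the Cauchy-Schwarz inequality. This gives
\begin{equation}\label{Eqn:Moment}
\alpha_{j+m}(0)=\E\big[\alpha_j(\sigma)Y_\sigma^m\big]+O(1/\lambda).
\end{equation}

\emph{Step 3: the moment problem.} Let $L=\lfloor N/2\rfloor$, so that $2L+1\in\{N,N+1\}$. Real numbers $m_0,\dots,m_{2L+1}$ are the moments of a positive measure on $[-1,1]$ if and only if both matrices $(m_{i+j}\pm m_{i+j+1})_{0\le i,j\le L}$ are positive semidefinite \cite[Section 10.1]{Sch}. By \eqref{Eqn:Moment}, the two matrices formed from the numbers $\alpha_l(0)$ differ by $O(1/\lambda)$ from
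\[
\Big(\E\big[(1\pm\alpha_1(\sigma))Y_\sigma^{i+j}\big]\Big)_{0\le i,j\le L}.
\]
These are positive semidefinite, because $|\alpha_1|\le1$. The two matrices of Lebesgue measure on $[-1,1]$ are positive definite. So the criterion holds for $m_l=\alpha_l(0)+C\lambda^{-1}\int_{-1}^1\xi^l\,d\xi$ when $C$ is large. After normalizing, we obtain a probability measure $\pi$ on $[-1,1]$ with
\[
\alpha_l(0)=\int\xi^l\,d\pi(\xi)+O(1/\lambda),\qquad0\le l\le N.
\]

Covariant derivatives evaluated on $(e,\dots,e)$ are ordinary derivatives along the geodesic in the direction $e$. Hence $\lambda^{-N}\nabla^Nw(e,\dots,e)$ is obtained from $\alpha_1(0),\dots,\alpha_N(0)$ by the polynomial that expresses the $N$th cumulant in terms of moments. At $(t,x)$, we conclude that
\[
|\nabla^Nw(e,\dots,e)|\le\kappa_N\lambda^N+C\lambda^{N-1},\qquad|T_N(e,\dots,e)|\le\lambda^N+C\lambda^{N-1}.
\]
By the Ricci identities and Step 1, the tensors $\nabla^Nw$ and $T_N$ differ from their symmetrizations by $O(\lambda^{N-2})$. By Banach's theorem \cite{Banach}, the operator norm of a symmetric multilinear form on a Euclidean space is attained at some $(e,\dots,e)$. Since $\kappa_N>0$, the proposition follows.
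\end{proof}

\section{Proving the global bounds}\label{Sect:Proofs}

\begin{proof}[Proof of Theorem \ref{THM:Sector}(a)]
By \eqref{Eqn:Time}, $S\ge0$. We need a gradient bound on a cylinder, with no loss in the leading term. Put
\[
\rho=\tfrac14\min(r_N(x),\sqrt\tau),\qquad\lambda_0=\sqrt{\frac S{\tau\cos\omega}}+\frac1\rho,\qquad h=\frac\rho{\lambda_0}.
\]
Then $h\le\rho^2\le\tau/16$ and $\rho/\tau\le1/\rho$. Let $U=[t-h,t]\times\overline B(x,\rho)$ and $w(s,z)=\log p_s(z,y)$.

For $z\in\overline B(x,\rho)$, apply Lemma \ref{Lem:Harnack} along a minimizing geodesic from $z$ to $x$. Since $\rho^2/h=\lambda_0\rho\ge1$, we get
\[
\|p_{a+h}(z,\cdot)\|\le e^{C_1\lambda_0\rho}\|p_{a+h+\rho^2}(x,\cdot)\|\le e^{C_1\lambda_0\rho}\|p_a(x,\cdot)\|.
\]
So \eqref{Eqn:Time}, with $a+h$ in place of $a$, shows that on $U$
\[
|\partial_sw|\le\frac{A-w}{(\tau-2h)\cos\omega},\qquad\text{where }A=w(t,x)+S+C_1\lambda_0\rho.
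\]
Define a function $\Lambda\ge1/\rho$ on $U$ by letting $\Lambda^2$ be the right-hand side of this inequality plus $\rho^{-2}$. Then $|\partial_sw|\le\Lambda^2$, and Lemma \ref{Lem:LY} gives
\begin{equation}\label{Eqn:Grad}
|\nabla w|\le\Lambda+C/\rho\le C\Lambda.
\end{equation}
Differentiating the definition of $\Lambda$, we obtain $|\partial_s\Lambda|\le C\Lambda/\tau$ and $|\nabla\Lambda|\le C/\tau$.

At $(t,x)$, we have
\[
\Lambda^2\le\lambda_0^2(1+Ch/\tau)+C\lambda_0\rho/\tau\le\lambda_0^2+C\lambda_0/\rho.
\]
Integrating first in time and then in space, and using $\lambda_0h=\rho$, we find that throughout $U$
\[
\Lambda\le\Lambda(t,x)e^{Ch/\tau}+C\rho/\tau\le\lambda_0+C/\rho.
\]
By \eqref{Eqn:Grad}, $|\nabla w|\le\lambda$ on $U$, where $\lambda=\lambda_0+C/\rho$. Since $\rho/\lambda\le h$, Proposition \ref{Prop:Space} applies and gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Sector}(b) and Theorem \ref{THM:Main}]
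Let $\ell=|\gamma|/\sqrt t$, and choose
\[
a=\frac14\min\Big(\frac t{1+\ell},\,r_1(x)^2\Big),\qquad b=\frac14\min\Big(\frac t{1+\ell},\,r_1(y)^2\Big).
\]
Then $\tau\ge t/2$ and $t/\tau\le1+1/(1+\ell)$. By Lemma \ref{Lem:Diag},
\[
S\le C+\frac12\log\frac{p_a(x,x)}{p_t(x,y)}+\frac12\log\frac{p_b(y,y)}{p_t(x,y)}.
\]
We bound the first logarithm by Lemma \ref{Lem:Harnack} for $\Delta^*$ along $\gamma$. We bound the second by the same lemma for $\Delta$ along the reversed path. In both cases the resting point is $x$. By \eqref{Eqn:LogR}, both $\log(t/a)$ and $\log(t/b)$ are at most $\log(4+4\ell)+4t/r_1(x)^2+2k(\gamma)$. Hence
\[
S\le\frac{|\gamma|^2}{4\tau}+C\Big(1+\ell+k(\gamma)+\frac t{r_1(x)^2}\Big).
\]
Since $\ell t/\tau\le\ell+1$, it follows that
\[
\frac S\tau\le\frac{(\ell/2+C)^2}t+\frac{Ck(\gamma)}t+\frac C{r_1(x)^2}.
\]
Take square roots and use part (a), together with $r_N\le r_1$. This proves part (b), and Theorem \ref{THM:Main} follows by Remark \ref{Rmk:Examples}.
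\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Main}]
The function $1/r_N$ is locally bounded. For (a), by compactness, it is enough to join all pairs near a given $(x_0,y_0)$ by paths with $|\gamma|\le(1+\eps)d(x,y)$ and $k(\gamma)$ bounded. If $x_0=y_0$, use geodesics in a small convex ball. Otherwise, fix a path from $x_0$ to $y_0$ of length less than $(1+\eps)d(x_0,y_0)$, and add short geodesics at its ends.

For (b), the hypotheses give $1/r_1\le C(1+d(o,\cdot))^\beta$. So a minimizing geodesic from $x\in A$ to $y$ has $k(\gamma)\le C(1+d(x,y))^{1+\beta}$, which gives \eqref{Eqn:Beta}. The last assertion holds because $(1+d)/\sqrt t+1\le d/t+2/\sqrt t$ for $t\le1$.
\end{proof}

\section{Sharpness of the bounds and two examples}\label{Sect:Sharp}

The term $1/\sqrt t$ in Theorem \ref{THM:Main} is needed on the diagonal of $\bR^n$, for $N=2$. The term $1/r_N(x)$ is needed near the endpoint of a half-line. We now treat the other two terms.

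\begin{proof}[Proof of Theorem \ref{THM:Sharp}(a)]
The supremum is at most $\kappa_N$ by Theorem \ref{THM:Main}. For the converse, let $f$ be a smooth positive function on $\bS^1=\bR/2\pi\mathbb Z$ with $\int f^2d\theta=2\pi$. Give $(0,2)\times\bS^1$ a smooth metric $ds^2+J(s,\theta)^2d\theta^2$, with $J=s$ near $s=0$ and $J=(2-s)f(\theta)^2$ near $s=2$. Both ends are flat punctured discs. Adding their centers $x$ and $y$ gives a smooth sphere. We have $d(x,y)=2$, every meridian is minimizing, and the midpoints of the minimizers form the circle $\{s=1\}$.

We use the cumulant formula of Neel and Sacchelli \cite{NS2} (see also \cite[Section 5]{NS}). For a unit vector $e\in T_xM$, it says that $t^N\nabla_x^N\log p_t(x,y)(e,\dots,e)$ converges to $(-d(x,y)/2)^N$ times the $N$th cumulant of $\langle e,\nabla_xd(x,z)\rangle$. Here the law of the midpoint $z$ is the limit, as $t\searrow0$, of the probability measures near $\{s=1\}$ proportional to
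\[
c_0(x,z)\,c_0(z,y)\,e^{-(d^2(x,z)+d^2(z,y))/2t}\,d\mu(z),
\]
where $c_0$ is the leading Minakshisundaram-Pleijel coefficient.

Up to a constant, $c_0$ is the inverse square root of the Jacobian of the exponential map. So on $\{s=1\}$ the two coefficients are proportional to $J^{-1/2}$ and $fJ^{-1/2}$, while $d\mu=J\,ds\,d\theta$. The law of $z$ is therefore proportional to $f\,d\theta$. If $e$ points along $\theta=0$, the limit is the $N$th cumulant of $\cos\theta$ under this law. As $f$ varies, the laws of $\cos\theta$ are weakly dense among the probability measures on $[-1,1]$. Cumulants are weakly continuous on this set, so the supremum is $\kappa_N$.
\end{proof}

In the second example, a short but very thin tube determines the distance, while the heat takes a much longer route.

\begin{proof}[Proof of Theorem \ref{THM:Sharp}(b)]
Choose $R_j\ge10$, for $j\ge2$, with $R_{j+1}\ge4jR_j$ and $H(R_j/2)\ge j^4$. Put
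\[
t_j=R_j^{1-\beta},\qquad S_j=j^2R_j^2/t_j=j^2R_j^{1+\beta}.
\]
Start with the flat cylinder $\bR\times\bS^1$, and let $o=(0,0)$. Replace the unit discs about $(R_j,\pi)$ and $(jR_j,\pi)$ by copies of one fixed smooth annulus, whose free end is a flat collar of circumference $2\pi$. Join these two ends by the tube $[0,R_j]\times\bS^1$ with the metric
\[
ds^2+e^{-8S_j\phi(s/R_j)}d\theta^2.
\]
Here $\phi\in C_c^\infty((0,1))$ is fixed and equals $1$ on $[1/3,2/3]$. The $j$th tube lies at distance at least $R_j/2$ from $o$. Its curvature is at most $C(S_j/R_j)^2=Cj^4R_j^{2\beta}$ in absolute value, and the curvature is bounded off the tubes. So the resulting surface is complete and satisfies the required curvature bound.

Let $A$ and $B_j$ be the unit discs about $o$ and $(jR_j,0)$, and let $F_j(t)=\int_A\int_{B_j}p_t\,d\mu\,d\mu$. Points $z\in A$ and $y\in B_j$ are joined by a path of length at most $jR_j+2$ in the strip $\{|\theta|\le1\}$, where $r_1\ge1$. Apply Lemma \ref{Lem:Harnack} along this path to $p_t(\cdot,z)$, between the times $1/2$ and $t_j$. Since $jR_j=o(S_j)$, we obtain
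\begin{equation}\label{Eqn:Lower}
\log F_j(t_j)\ge-\big(\tfrac12+o(1)\big)S_j.
\end{equation}

For an upper bound, let $\Sigma$ be the middle circle of the $j$th tube, and let $T_\Sigma$ be its hitting time. In $M\setminus\Sigma$, the distance from $A$ to $B_j$ is at least $d_j=(j-1)R_j-2$. The Davies-Gaffney inequality, which holds on any manifold \cite[Chapter 12]{Gri}, shows that paths avoiding $\Sigma$ contribute at most $\sqrt{\mu(A)\mu(B_j)}\,e^{-d_j^2/4t}$ to $F_j(t)$.

The remaining paths contribute at most $e^t\int_Ag\,d\mu$, where $g(z)=\E^ze^{-T_\Sigma}$. The function $g$ minimizes $\int(|\nabla g|^2+g^2)\,d\mu$ among Sobolev functions equal to $1$ on $\Sigma$ \cite[Sections 2.1 and 4.2]{FOT}. Comparing with $(1-d(\cdot,\Sigma))_+$ gives $\|g\|\le Ce^{-2S_j}$. Since $t_j=o(S_j)$, the two contributions together yield
\begin{equation}\label{Eqn:Upper}
\log F_j(t_j/8)\le-(2-o(1))S_j.
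\end{equation}

Let $\lambda_j=jR_j^\beta/2$, so that $S_j/t_j=4\lambda_j^2$. By \eqref{Eqn:Lower} and \eqref{Eqn:Upper}, for large $j$ there are $t\in[t_j/8,t_j]$, $z\in A$ and $y_j\in B_j$ with $\partial_t\log p_t(z,y_j)\ge4\lambda_j^2$. The heat equation gives $|\nabla_x^2p_t(z,y_j)|\ge2\lambda_j^2\,p_t(z,y_j)$. For large $j$, this violates the conclusion of Proposition \ref{Prop:Space} with $N=2$, $\rho=1/2$ and $\lambda=\lambda_j$. So its hypothesis fails, and there are $s_j\in[t_j/16,t_j]$ and $x_j\in B(o,2)$ with
\[
|\nabla_x\log p_{s_j}(x_j,y_j)|>jR_j^\beta/2.
\]
On the other hand, a path $\gamma_j$ through the $j$th tube joins $x_j$ to $y_j$ and has length at most $3R_j$. So \eqref{Eqn:Beta} is $O(R_j^\beta)$ at $(s_j,x_j,y_j)$. Finally, if $\beta=1$, then $s_j\le t_j=1$.
\end{proof}

In this example $k(\gamma_j)\le CS_j$, so $\sqrt{k(\gamma_j)/s_j}\le CjR_j^\beta$. Thus Theorem \ref{THM:Main} gives the true order of the log-gradient at these points, and it does so through the term containing $k(\gamma)$.

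\section{The non-sectorial case}\label{Sect:NonSector}

Some global condition on the drift, such as \eqref{Eqn:Sector}, is necessary. Theorem \ref{THM:Main} is false for general $Z$, even on circles and even if $\Theta$ is multiplied by a constant. The reason is that a strong circulating drift can carry mass away and return it abruptly.

For large $T$, let $M=\bR/T^2\mathbb Z$ and $Z=f\,\partial_x$. Here $f$ is smooth, $0\le f\le T$, $f=0$ on $[-1,1]$, and $f=T$ outside $[-2,2]$. Suppose that the bound of Theorem \ref{THM:Main} held for $N=2$. We would have
\[
|\partial_tp_t(0,y)|=|\partial_x^2p_t(0,y)|\le Cp_t(0,y)\qquad\text{for $t\ge1$ and $|y|\le1/2$,}
\]
with $C$ independent of $T$. Let $F(t)$ be the probability that the diffusion started from $0$ lies in $[-1/2,1/2]$ at time $t$. It would follow that
\begin{equation}\label{Eqn:False}
F(T+3)\le e^{4C}F(T-1).
\end{equation}

Lift the diffusion to $\bR$, so that $X_t=\sqrt2W_t+\int_0^tf(X_s)\,ds$. With probability tending to $1$ as $T\to\infty$, we have $\sqrt2|W|\le T/2$ on $[0,T]$, and then $|X|<T^2-2$ on $[0,T-1]$. Fix a smooth drift $0\le f_0\le1$ that vanishes on $[-2,2]$ and equals $1$ outside $[-3,3]$. On the event just described, $X$ dominates the diffusion with drift $f_0$ driven by the same $W$, up to time $T-1$. That diffusion tends to $+\infty$ almost surely. Hence $F(T-1)\to0$.

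On the other hand, since $f\ge0$, each of the following successive events has conditional probability bounded below independently of $T$:
\begin{enumerate}[(i)]
\item $X$ reaches $3$ within time $1$;
\item it then reaches $T^2-2$ after a further time in $[T-1,T+1]$, the drift on the way being the constant $T$;
\item it then reaches $T^2$ within time $1$;
\item it then stays within $1/2$ of $T^2$ for time $4$.
\end{enumerate}
So $F(T+3)$ is bounded below, which contradicts \eqref{Eqn:False}. By Proposition \ref{Prop:Space}, the bound for $N=1$ fails in this family as well.

\end{document}
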